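\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\bfH}{\mathbb{H}}
\newcommand{\bfR}{\mathbb{R}}
\newcommand{\bfS}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Arbitrary asymptotic boundary]
{Hypersurfaces of Constant Curvature in Hyperbolic Space with Arbitrary
Asymptotic Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a test of Wiener type for the existence of a smooth complete convex
hypersurface in $\bfH^{n+1}$ with $f(\kappa)=\sigma\in(0,1)$ over a domain at
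infinity whose boundary has no smoothness. The test measures the flatness of
the hyperbolic convex hull, and its existence and nonexistence halves agree
up to a logarithmic factor. For Gauss curvature in $\bfH^4$ it gives an exact
answer: the problem is solvable for all $\sigma$ if and only if the complement
of the domain does not lie in a spindle whose two tips it contains. We also
determine the ends of convex cocompact hyperbolic $4$- and $5$-manifolds in
which the closed hypersurfaces of constant Gauss curvature, found by Labourie
in dimension three, all exist. They can fail to exist in quasi-Fuchsian
$4$-manifolds arbitrarily close to a Fuchsian one.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

In this paper we ask which domains at infinity of hyperbolic space
$\bfH^{n+1}$, $n\ge2$, are spanned by smooth complete convex hypersurfaces of
constant curvature. Let $\Omega$ be a domain in
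$\bfS^n=\partial_\infty\bfH^{n+1}$, let $\Lambda=\bfS^n\setminus\Omega$, and
let $\cC$ be the hyperbolic convex hull of $\Lambda$. We assume throughout
that $\Lambda$ lies in no round $(n-1)$-sphere, so that $\cC$ has interior
points. Given $\sigma\in(0,1)$, a {\em solution} is a smooth hypersurface
$\Sigma$ with positive principal curvatures
$\kappa=(\kappa_1,\dots,\kappa_n)$ which bounds a closed convex set $E$ and
satisfies
\begin{equation}
\label{prob}
f(\kappa[\Sigma])=\sigma,\qquad \partial_\infty E=\Lambda .
\end{equation}
If $\Omega$ is bounded in the half-space model, then $\Sigma$ is a vertical
graph over $\Omega$ and $E$ is the region above it. By \cite{GSS}, every
complete locally strictly convex hypersurface with compact asymptotic boundary
is a graph of this kind.

We work with the curvature functions of Guan and Spruck \cite{GS}. Thus $f$ is
symmetric and smooth in the positive cone $K_n^+\subset\bfR^n$, continuous in
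its closure, and
\begin{gather}
\label{f1}
f_i=\partial f/\partial\lambda_i>0\ \text{ and $f$ is concave in }K_n^+,
\qquad f=0\ \text{ on }\partial K_n^+,\\
\label{f2}
f(s\lambda)=sf(\lambda)\ \text{ for } s>0,\qquad f(1,\dots,1)=1,\\
\label{f3}
\lim_{R\to\infty}f(\lambda_1,\dots,\lambda_{n-1},\lambda_n+R)\ge1+\e_0
\ \text{ uniformly near }(1,\dots,1)
\end{gather}
for some $\e_0>0$. The main examples are the quotients of normalized
elementary symmetric polynomials
\begin{equation}
\label{quot}
f=(H_n/H_{n-m})^{1/m},\qquad 1\le m\le n,
\end{equation}
where $m=n$ corresponds to Gauss curvature. Our starting point is the
following result.

\begin{theorem}[Guan--Spruck \cite{GS}]
\label{thGS}
If $\Omega$ is a bounded smooth domain in $\bfR^n$, then \eqref{prob} has a
solution for every $\sigma\in(0,1)$.
\end{theorem}

The case of Gauss curvature goes back to Rosenberg and Spruck \cite{RS}.
Guan, Spruck and Xiao \cite{GSX} replaced the smoothness of $\Omega$ by a
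uniform exterior ball condition. The domains which arise from quasi-Fuchsian
manifolds, however, have fractal boundaries. Rough boundaries can be treated
for Gauss curvature when $n=2$ \cite{Lab,RS}, and for $H_n/H_{n-1}$ \cite{GS}.
We shall see that for general $f$ there is an obstruction, and that it can be
read off from $\cC$.

A {\em chart} is an isometry of $\bfH^{n+1}$ onto the Klein ball
$B_1\subset\bfR^{n+1}$. A {\em supporting hyperplane} is a totally geodesic
hyperplane $P$ which meets $\cC$ and has $\cC$ on one side. For $0<t\le1$ put
\begin{equation}
\label{Theta}
\Theta_P(t)=\inf f\Big(\frac{t}{a_1^2},\dots,\frac{t}{a_n^2}\Big).
\end{equation}
Here the infimum is over all charts and all solid $n$-dimensional ellipsoids
in $P\cap\ol B_{1/2}$ whose points lie within hyperbolic distance $t$ of
$\cC$, and $a_1\ge\dots\ge a_n$ are the Euclidean semi-axes. One should think
of $\Theta_P(t)$ as the least curvature of $\partial\cC$ along $P$, seen at
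resolution $t$. For Gauss curvature, $1/\Theta_P(t)$ is a constant multiple of
$V^{2/n}/t$, where $V$ is the supremum of the volumes of these ellipsoids.

For existence we need one of two mild assumptions. We say that $f$ is of
{\em power type} if on $\{0<\lambda_1\le\dots\le\lambda_n\}$ it is comparable
to the maximum of finitely many monomials $\prod\lambda_i^{\alpha_i}$ with
$\alpha_i\ge0$ and $\sum\alpha_i=1$. The quotient \eqref{quot} is comparable
to $(\lambda_1\cdots\lambda_m)^{1/m}$, so the quotients and their weighted
arithmetic and geometric means are of power type. We say that $\Lambda$ is
{\em thick} if, for some $R$, every point of $\cC$ is within distance $R$ of
the center of a ball of radius $1/R$ contained in $\cC$. This holds when
$\Omega$ is a bounded Lipschitz domain, and when it comes from a convex
cocompact manifold.

The following test is our main result.

\begin{theorem}
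\label{thA}
Let $f$ satisfy \eqref{f1}--\eqref{f3} and let $\sigma\in(0,1)$.

a. Suppose that $f$ is of power type or that $\Lambda$ is thick. There is a
constant $C_0$, depending only on $f$ in the first case and on $n,R$ in the
second, such that \eqref{prob} has a solution if
\begin{equation}
\label{testa}
\sigma\sup_{0<t\le1}\frac1{\Theta_P(t)}>C_0
\quad\text{for every supporting hyperplane $P$.}
\end{equation}

b. There is a constant $c_0=c_0(n)>0$ such that \eqref{prob} has no solution
if
\begin{equation}
\label{testb}
\sigma\int_0^1\frac1{\Theta_P(t)}\,\frac{dt}{t}\le c_0
\quad\text{for some supporting hyperplane $P$.}
\end{equation}
\end{theorem}

Thus there are solutions for all $\sigma$ if no $\Theta_P$ has a positive
lower bound, and there are none for small $\sigma$ if some $\Theta_P(t)$ grows
like $|\log t|^{1+\e}$. In several situations we can close this gap. The first
concerns all $f$ of power type at once. Let $r_P(t)$ be the supremum of the
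radii, at most $1$, of the balls of $P$ which lie within distance $t$ of
$\cC$.

\begin{corollary}
\label{corA}
Problem \eqref{prob} is solvable for all $f$ of power type and all
$\sigma\in(0,1)$ if and only if there are no supporting hyperplane $P$ and
$\e>0$ with $r_P(t)=O(t^{\frac12+\e})$ as $t\to0$.
\end{corollary}

For individual curvature functions the answer involves corners. A totally
geodesic subspace $L$ is a {\em ridge} of $\cC$ if it lies in a supporting
hyperplane $P$ and, for some $\e>0$,
\begin{equation}
\label{ridge}
\sinh d(X,P)\ge\e\sinh d(X,L)\quad\text{for all }X\in\cC .
\end{equation}
There is a one-dimensional ridge exactly when, after a M\"obius
transformation,
\begin{equation}
\label{spindle}
\{0,\infty\}\subset\Lambda\subset\{x\in\bfR^n:x_n\ge\e|x|\}\cup\{\infty\}.
\end{equation}
In other words, $\Lambda$ lies in a spindle and contains both of its tips.

\begin{theorem}
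\label{thB}
Let $f=(H_n/H_{n-m})^{1/m}$.

a. If $\dim(P\cap\cC)\ge m/2$ for every supporting hyperplane $P$, then
\eqref{prob} is solvable for all $\sigma\in(0,1)$. For $m\le2$ this covers
every $\Omega$.

b. If $\cC$ has a ridge of dimension less than $m/2$, then \eqref{prob} has no
solution for small $\sigma$.

c. Let $m=3$, or let $m=4$ and $\Lambda$ be thick. Then \eqref{prob} is
solvable for all $\sigma\in(0,1)$ if and only if $\cC$ has no one-dimensional
ridge.
\end{theorem}

Part c includes Gauss curvature in $\bfH^4$ with no condition on
$\partial\Omega$. If $\cC$ is locally polyhedral, each of its faces spans a
ridge, so parts a and b give an exact criterion in every dimension. In
$\bfH^3$ we obtain an exact criterion for every $f$, in which the integral of
\eqref{testb} is the deciding quantity.

\begin{theorem}
\label{thC}
Let $n=2$ and let $\Lambda$ be thick. Then \eqref{prob} fails to have a
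solution for some $\sigma\in(0,1)$ if and only if $\cC$ has a one-dimensional
ridge and
\begin{equation}
\label{osgood}
\int_0^1\frac{dt}{t\,f(t,1/t)}<\infty .
\end{equation}
\end{theorem}

Finally we turn to hyperbolic manifolds. Labourie \cite{Lab} proved that each
end of a convex cocompact hyperbolic $3$-manifold is foliated by closed convex
surfaces of constant Gauss curvature, one for each $\sigma\in(0,1)$. In any
dimension, an end of a convex cocompact manifold has the form
$(\bfH^{n+1}\setminus\cC)/G$, where $\Omega$ is a component of the domain of
discontinuity and $G$ is its stabilizer. Our standing assumption on $\Lambda$
holds if the convex core has interior points. By a {\em closed solution} in
the end we mean the quotient of a $G$-invariant solution of \eqref{prob}.

\begin{theorem}
\label{thD}
Let $f=H_n^{1/n}$.

a. Let $n=3$ or $4$. An end of a convex cocompact hyperbolic
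$(n+1)$-manifold contains a closed solution for every $\sigma\in(0,1)$ if and
only if no closed geodesic lifts to a ridge of $\cC$.

b. There is a closed hyperbolic $3$-manifold $N$ with quasi-Fuchsian
structures on $N\times\bfR$, arbitrarily close to the Fuchsian one, in which
one end contains no closed solution for small $\sigma$.
\end{theorem}

\begin{remark}
i. The singularities behind our nonexistence results are of the kind found by
Pogorelov \cite{Pog}. Bonsante and Fillastre \cite{BF} used his function as a
barrier to produce singular solutions of the equivariant Minkowski problem in
flat spacetimes. This is the closest precedent we know for
Theorems~\ref{thB}b and \ref{thD}b. Smith \cite{Smith} has described the
singular sets of generalized solutions in $\bfH^{n+1}$ for general curvature
functions, with applications to the asymptotic problem. The regularity away
from $\cC$ in section~\ref{sec3} belongs to that circle of ideas (see also
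\cite{SUW,SS}), and we prove it only for completeness. Our contribution is to
decide when a solution is forced onto $\cC$.

ii. For Gauss curvature with $n\ge5$ and general $\Omega$ we do not close the
gap between \eqref{testa} and \eqref{testb}. We make no claim about
uniqueness.
\end{remark}

The paper is arranged as follows. Section~\ref{sec2} collects formulas and
facts about convex sets. In section~\ref{sec3} we construct a generalized
solution which is smooth away from $\cC$. The two parts of Theorem~\ref{thA}
are proved in sections~\ref{sec4} and \ref{sec5}. In section~\ref{sec6} we
derive Corollary~\ref{corA} and Theorems~\ref{thB} and \ref{thC}, and in
section~\ref{sec7} we prove Theorem~\ref{thD}.

\section{Formulas on convex hypersurfaces}
\label{sec2}

In this section we fix notation and record two elementary lemmas. The letters
$c$ and $C$ denote positive constants which may change from line to line.

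We realize $\bfH^{n+1}$ as a hyperboloid in Minkowski space
$\bfR^{n+1,1}$. For a unit spacelike vector $e$, the function
$\langle e,X\rangle$ is the hyperbolic sine of the signed distance to the
hyperplane $e^\perp$. In a chart, $X=(1,x)/\sqrt{1-|x|^2}$, and hyperbolic
convexity is Euclidean convexity. Convergence of convex sets means Hausdorff
convergence of their closures in a chart. We have $|x-y|\le d(x,y)$ in $B_1$
and $d(x,y)\le3|x-y|$ in $B_{3/4}$. The hyperbolic second fundamental form of
a hypersurface with Euclidean unit normal $\nu$ is the Euclidean one divided
by $\sqrt{(1-|x|^2)(1-(x\cdot\nu)^2)}$. By the min-max principle, the
hyperbolic and Euclidean curvatures $\kappa$ and $\tilde\kappa$ of a convex
hypersurface therefore satisfy
\begin{equation}
\label{compare}
c\,f(\tilde\kappa)\le f(\kappa)\le C f(\tilde\kappa)\quad\text{in }B_{3/4}
\end{equation}
with absolute constants.

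Let $\Sigma=\partial E$ satisfy $f(\kappa)=\sigma$, and let $N$ be its outer
unit normal. Fix a point, and an orthonormal frame $\tau_i$ which diagonalizes
the second fundamental form $h_{ij}$ there and is parallel along the geodesics
from that point. Subscripts will denote covariant derivatives. From
$X_{ij}=\delta_{ij}X-h_{ij}N$, $N_i=h_{ij}\tau_j$ and the differentiated
equation we get
\begin{equation}
\label{XN}
\sum f_iX_{ii}=X\sum f_i-\sigma N,\qquad
\sum f_iN_{ii}=\sigma X-N\sum f_i\kappa_i^2 .
\end{equation}
Let $\kappa_1$ be the largest curvature, so that $f_1\le f_i$ for all $i$, and
write $F(h_{ij})=f(\kappa)$. Differentiating twice gives, as in
\cite[section 4]{GS},
\begin{equation}
\label{simons}
\sum f_ih_{11ii}=-F^{ij,rs}h_{ij1}h_{rs1}+\sigma(1+\kappa_1^2)
-\kappa_1\sum f_i(1+\kappa_i^2).
\end{equation}
Since all $\kappa_i>0$, the inequality of Andrews \cite{And} and Gerhardt
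\cite{Ger} yields
\begin{equation}
\label{AG}
-F^{ij,rs}h_{ij1}h_{rs1}
\ge2\sum_{\kappa_i<\kappa_1}\frac{f_i-f_1}{\kappa_1-\kappa_i}h_{11i}^2
\ge\frac2{\kappa_1}\sum_i(f_i-f_1)h_{11i}^2 .
\end{equation}

From now on $r$ is defined by $\tanh r=\sigma$, and $\cC_r$ is the closed
$r$-neighborhood of $\cC$.

\begin{lemma}
\label{lemheight}
Let $\partial E$ be a solution of \eqref{prob}, and let
$\eta=\langle e,X\rangle$ with $e$ unit spacelike. If the ideal boundary of
$\{\eta\ge0\}$ lies in $\Omega$, then $\eta\le\sinh r$ on $E$. Consequently
$\cC\subset E\subset\cC_r$.
\end{lemma}

\begin{proof}
The set $E\cap\{\eta\ge0\}$ has no ideal points, so it is compact. At a
positive maximum $\sinh s$ of $\eta$, the hypersurface $\partial E$ touches
from the convex side an equidistant hypersurface with curvatures $\tanh s$.
Hence $\tanh s\le\sigma$. Given $p\in E\setminus\cC$, we may apply this to any
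hyperplane orthogonal to the shortest segment from $p$ to $\cC$ at an interior
point of that segment. This gives $d(p,\cC)\le r$.
\end{proof}

We say that a closed convex set $E$ {\em has $f\ge\sigma$} if the following
holds. Whenever a convex body $Q\subset E$ meets $\partial E$ at a point near
which $\partial Q$ is smooth with positive curvatures, we have
$f(\kappa[\partial Q])\ge\sigma$ at that point. This is a local property, and
the sets bounded by solutions have it.

\begin{lemma}
\label{lemclosed}
Intersections and limits of sets having $f\ge\sigma$ have $f\ge\sigma$.
\end{lemma}

\begin{proof}
Let $E$ be the intersection or the limit, and suppose that $Q\subset E$
violates the condition at $p$. Push a small closed neighborhood $U_0$ of $p$
in $\partial Q$ slightly outward. This gives a continuous increasing family of
convex bodies $Q_s$, $0\le s\le1$, with $Q_0=Q$ and $p$ interior to $Q_1$, in
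which the displaced piece $U_s$ has positive curvatures and $f<\sigma$. If
$E'$ has $f\ge\sigma$ and contains $Q_s$, then $U_s$ is interior to $E'$. By
continuity, $Q\subset E'$ implies $Q_1\subset E'$.

For an intersection we conclude that $Q_1\subset E$, which contradicts
$p\in\partial E$. For a limit $E=\lim E_j$, we first contract the family
slightly, in a chart, toward an interior point of $Q$. The contracted $Q$ lies
in $E_j$ for large $j$, and hence so does the contracted $Q_1$. Again
$Q_1\subset E$.
\end{proof}

We shall often use the following observation. If $P$ is a supporting
hyperplane, then $P\cap\cC$ is the convex hull of
$\Lambda\cap\partial_\infty P$, so it contains a complete geodesic. If
$E\supset\cC$ is closed and convex and $\partial E$ meets $\cC$, then a
hyperplane $P$ supporting $E$ at a common point also supports $\cC$, and
$P\cap\cC\subset\partial E$. We call such a $P$ a {\em contact hyperplane}.

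\section{Curvature estimates}
\label{sec3}

In this section we show that a limit of solutions can be singular only on
$\cC$. The estimate is of Pogorelov type and follows the method of Sheng,
Urbas and Wang \cite{SUW}.

\begin{lemma}
\label{lempog}
Let $o\in\bfH^{n+1}$ and $\eta=\langle e,X\rangle$. Let $\Sigma=\partial E$ be
a solution over some domain. Suppose that $E$ contains the ball of radius
$1/R$ about $o$, and that $\Sigma\cap\{\eta\ge0\}$ lies within distance $R$ of
$o$. Then
\[
\eta^4\kappa_{\max}\le C(n,\sigma,R,o,e)\quad\text{on }\Sigma\cap\{\eta\ge0\}.
\]
\end{lemma}

\begin{proof}
The function $v=-\langle o,N\rangle$ is the hyperbolic sine of the distance
from $o$ to the tangent hyperplane. Hence $c\le v\le C$ on
$\Sigma\cap\{\eta\ge0\}$. At a positive maximum of $\eta^4\kappa_{\max}/v$ on
this set, the function $4\log\eta+\log h_{11}-\log v$ has a local maximum. Put
\[
x_i=h_{11i}/\kappa_1,\qquad y_i=v_i/v,\qquad z_i=\eta_i/\eta .
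\]
Then $x_i=y_i-4z_i$, $|y_i|\le C\kappa_1$ and $|z_i|\le C/\eta$. In the second
derivative test the terms $\sum f_i\kappa_i^2$ from \eqref{XN} and
\eqref{simons} cancel. With \eqref{AG} we are left with
\begin{gather*}
0\ge\sigma\kappa_1-\frac C\eta+3\sum f_i+\sum T_i,\\
T_i=2(f_i-f_1)x_i^2+f_i(y_i^2-x_i^2-4z_i^2).
\end{gather*}
If $f_i\ge4f_1$, we use $4z_i^2\le(x_i^2+y_i^2)/2$ to get
$T_i\ge(f_i/2-2f_1)x_i^2\ge0$. If $f_i<4f_1$, we use $f_1\kappa_1\le\sigma$ to
get
\[
T_i\ge f_i(8y_iz_i-20z_i^2)\ge-\frac C\eta-\frac C{\eta^2\kappa_1}.
\]
Therefore $\eta\kappa_1\le C$ at the maximum point, and the lemma follows.
\end{proof}

\begin{proposition}
\label{propweak}
For each $\sigma\in(0,1)$ there is a closed convex set $E$ having
$f\ge\sigma$, with $\cC\subset E\subset\cC_r$, such that
$\partial E\setminus\cC$ is smooth with positive curvatures and
$f(\kappa)=\sigma$. If $E$ has no contact hyperplane, then $\partial E$ solves
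\eqref{prob}.
\end{proposition}

\begin{proof}
Put a point of $\Lambda$ at infinity and exhaust $\Omega$ by bounded smooth
domains $\Omega_j\Subset\Omega$. Theorem~\ref{thGS} provides solutions
$\partial E_j$ over $\Omega_j$. After passing to a subsequence, $E_j$
converges to a convex set $E\supset\cC$, which has $f\ge\sigma$ by
Lemma~\ref{lemclosed}. If the ideal boundary of $\{\eta\ge0\}$ lies in
$\Omega$, then $\eta\le\sinh r$ on $E_j$ for large $j$. As in
Lemma~\ref{lemheight}, it follows that $E\subset\cC_r$. In particular
$\partial_\infty E=\Lambda$.

Let $p\in\partial E\setminus\cC$. Take two hyperplanes orthogonal to the
shortest segment from $p$ to $\cC$ at distinct interior points. They bound
half-spaces $\{\eta\ge0\}\subset\{\eta'\ge0\}$ which contain $p$ and whose
ideal boundaries lie in $\Omega$. For large $j$, the set $E_j\cap\{\eta\ge0\}$
lies in the compact set $\{\eta\ge0,\ \eta'\le\sinh r\}$. Also, all $E_j$
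contain a fixed ball of $\cC$. By Lemma~\ref{lempog} the curvatures of
$\partial E_j$ are uniformly bounded near $p$. Since $f$ vanishes on
$\partial K_n^+$, they stay in a compact subset of $K_n^+$. The Evans--Krylov
and Schauder estimates now give smooth convergence near $p$.
\end{proof}

\section{Flat pieces and existence}
\label{sec4}

In this section we show that a set having $f\ge\sigma$ cannot be too flat near
a boundary point. In the next lemma we work in a fixed chart, and distances
are Euclidean.

\begin{lemma}
\label{lemflat}
There are constants $M\ge3$ and $c>0$, depending only on $n$, with the
following property. Let $E$ have interior points and $f\ge\sigma$. Let
$e_1,\dots,e_j$ be orthonormal, where $1\le j\le n$, and let
$a_1\ge\dots\ge a_j\ge Mt>0$. Suppose that
\[
x\pm a_ie_i\in\ol B_{1/2},\qquad \dist(x\pm a_ie_i,E)\le t,\qquad
\dist(x,E^c)\le t .
\]
Then $\rho=\max\{\dist(y,E^c):|y-x|\le2t\}$ satisfies $0<\rho\le3t$ and
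\begin{equation}
\label{flat}
f\Big(\frac\rho{a_1^2},\dots,\frac\rho{a_j^2},
\frac1\rho,\dots,\frac1\rho\Big)\ge c\,\sigma .
\end{equation}
If $E$ contains a Euclidean ball of radius $\rho_0$, then
$\rho\ge\rho_0t/2$.
\end{lemma}

\begin{proof}
Choose $p_i^\pm\in E$ within distance $t$ of $x\pm a_ie_i$, and put
\[
v_i=\tfrac12(p_i^+-p_i^-),\qquad p=\frac1{2j}\sum(p_i^++p_i^-).
\]
Then $p\in E$ and $|p-x|\le t$. Contracting a ball of radius $\rho_0$ in $E$
toward $p$ by the factor $t/2$ shows that $\rho\ge\rho_0t/2$. The bound
$\rho\le3t$ is clear.

Let $D=\{\frac1{2j}\sum\xi_iv_i:|\xi|\le1\}$. By convexity $p+2D\subset E$.
Since $|v_i/a_i-e_i|\le1/M$, for large $M$ the set $D$ is a $j$-dimensional
ellipsoid with semi-axes $b_i\ge a_i/(4n)$. Let $y$ realize the maximum
defining $\rho$, and let $o=(p+y)/2$. Then $|o-x|\le2t$ and
\begin{equation}
\label{core}
o+D+B_{\rho/2}\subset E .
\end{equation}
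Take orthonormal coordinates $(\xi,\zeta)\in\bfR^j\times\bfR^{n+1-j}$ centered
at $o$, with the $\xi$-axes along the axes of $D$. Consider the convex bodies
\[
Q_s=\Big\{|\zeta|\le s\Big(1-\sum\xi_i^2/b_i^2\Big)\Big\},
\qquad 0<s\le4\rho .
\]
For large $M$ they lie in $B_{3/4}$, and $Q_{4\rho}$ contains the ball of
radius $2\rho$ about $o$. By the definition of $\rho$ we have
$Q_{4\rho}\not\subset E$, whereas $Q_{\rho/2}\subset E$. So for some
$s\le4\rho$ the body $Q_s$ lies in $E$ and meets $\partial E$.

At a common point, $|\zeta|\ge\rho/2$ by \eqref{core}. Thus $\partial Q_s$ is
smooth there and has positive curvatures. Of its Euclidean curvatures, $j$ are
those of the graph of $s(1-\sum\xi_i^2/b_i^2)$, and in increasing order they
are at most $2s/b_i^2$. The other $n-j$ are at most $1/|\zeta|\le2/\rho$. Now
\eqref{flat} follows from \eqref{compare}.
\end{proof}

\begin{proposition}
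\label{propcontact}
Suppose that $f$ is of power type or that $\Lambda$ is thick. If
$E\supset\cC$ has $f\ge\sigma$ and $P$ is a contact hyperplane, then
$\Theta_P(t)\ge\sigma/C_0$ for $0<t\le1$, with $C_0$ as in
Theorem~\ref{thA}.
\end{proposition}

\begin{proof}
Take an ellipsoid as in \eqref{Theta}, and let $j$ be the number of its
semi-axes which are at least $Mt$. Since $t/a_i^2\ge1/(M^2t)$ for $i>j$, it is
enough to prove that
\begin{equation}
\label{flatt}
f\Big(\frac t{a_1^2},\dots,\frac t{a_j^2},\frac1t,\dots,\frac1t\Big)
\ge c\,\sigma .
\end{equation}
This is clear if $j=0$. Otherwise Lemma~\ref{lemflat} applies, because the
center of the ellipsoid lies in $P$ and so is not interior to $E$.

If $\Lambda$ is thick then $\cC$, which meets $B_{3/4}$, contains a Euclidean
ball of radius $c(R)$. Hence $ct\le\rho\le3t$, and \eqref{flatt} follows from
\eqref{flat}.

If $f$ is of power type, note that the entries in \eqref{flat} and
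\eqref{flatt} are in increasing order. One of the monomials therefore gives
\[
\rho^{2\beta-1}\prod_{i\le j}a_i^{-2\alpha_i}\ge c\,\sigma,
\qquad\beta=\alpha_1+\dots+\alpha_j .
\]
This remains true with $t$ in place of $\rho$. Indeed, if $2\beta\ge1$ we use
$\rho\le3t$, and if $2\beta<1$ the new left side is at least $1$. This proves
\eqref{flatt}.
\end{proof}

Theorem~\ref{thA}a follows at once from Propositions~\ref{propweak} and
\ref{propcontact}.

For the borderline cases we need a second consequence of
Lemma~\ref{lemflat}. For the Monge--Amp\`ere equation, part b below is a
theorem of Caffarelli \cite{C4}; see also Mooney \cite{Moo}.

\begin{proposition}
\label{propface}
Let $E$ have interior points and $f\ge\sigma$. Suppose that $\partial E$
contains a convex set of dimension $k\ge1$.

a. We have $k<n$.

b. If $f=(H_n/H_{n-m})^{1/m}$, then $k<m/2$.

c. If $n=2$, then \eqref{osgood} holds.
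\end{proposition}

\begin{proof}
Choose a chart in which $\partial E$ contains the ball of radius $2a\le1/4$
about the origin in a $k$-dimensional subspace $V$. In this proof constants
may depend on $E$, so $\rho$ is comparable to $t$ in Lemma~\ref{lemflat}. If
$k=n$, the lemma gives $t\ge c$ for all small $t$. This proves part a.

The tangent cone of $E$ at the origin is invariant under translation by $V$.
So there is a unit vector $v\perp V$ which points into the interior of $E$.
Let $e$ be a unit vector orthogonal to $V$ and $v$. For small $s\ge0$ we have
$p(s)=se+w(s)v\in\partial E$, where $w$ is convex and Lipschitz and $w(0)=0$.
Put
\[
\delta(s)=\frac{w(2s)}{2s}-\frac{w(s)}s+s .
\]
As $w(s)/s$ is nondecreasing and bounded, $\delta$ is positive and
\begin{equation}
\label{dini}
\lim_{s\to0}\delta(s)=0,\qquad\int_0\delta(s)\,\frac{ds}s<\infty .
\end{equation}

The point $x=p(2s)/2$ is within distance $t=s\delta(s)$ of
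$p(s)\in\partial E$. It is orthogonal to $V$, and $|x|\ge s$. By convexity,
$E$ contains the points $x\pm sx/|x|$, and the points $x\pm ae_i$ for an
orthonormal basis $e_i$ of $V$. For small $s$ we have $s\ge Mt$, so
Lemma~\ref{lemflat} with $j=k+1$ gives
\begin{equation}
\label{face}
f\Big(\underbrace{t,\dots,t}_{k},\frac t{s^2},\frac1t,\dots,\frac1t\Big)\ge c .
\end{equation}

For the quotient, the $m$-th power of the left side is comparable to $t^m$ if
$k\ge m$, and to $t^{2k-m}\delta(s)^2$ if $k<m$. It tends to zero when
$2k\ge m$, which proves part b. For $n=2$ we have $k=1$, and \eqref{face}
reads $\delta(s)f(s,1/s)\ge c$. Part c now follows from \eqref{dini}.
\end{proof}

\section{Nonexistence}
\label{sec5}

In this section we prove Theorem~\ref{thA}b. We show that a solution could not
cross $P$. No comparison principle for \eqref{prob} is used. The argument is
an iteration in the manner of De Giorgi, and \eqref{testb} plays the role of
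the integral condition for dead cores in semilinear equations \cite{Vaz}.

Let $\Sigma=\partial E$ be a solution and $P$ a supporting hyperplane. Let $z$
be the hyperbolic sine of the signed distance to $P$, with $z\ge0$ on $\cC$,
and let $\Phi=\sinh d(\cdot,\cC)$. Then $-z\le\Phi$, and $\Phi\le\sinh r$ on
$E$ by Lemma~\ref{lemheight}. For $0\le\theta\le\theta_0=1/48$ define
\[
\mu(\theta)=\sup_E\,(\theta\Phi-z).
\]
This function is nondecreasing, and $0\le\mu(\theta)\le2\sinh r$.

The function $\Phi$ is the supremum of $0$ and of the functions
$\langle e,X\rangle$, with $e$ unit spacelike, which are nonpositive on $\cC$.
Hence in any chart
\[
\varphi(x)=\sqrt{1-|x|^2}\,\Phi
\]
is a supremum of affine functions, and so it is convex. If $d(0,\cC)\le1$,
then $\Phi\le\sinh(1+d(0,x))\le3\cosh d(0,x)$, that is, $0\le\varphi\le3$ in
$B_1$. In that case the subgradients of $\varphi$ in $B_{3/4}$ have length at
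most $12$.

\begin{lemma}
\label{lemstep}
There is a constant $A=A(n)$ with the following property. Let
$0\le\theta<\theta+\delta\le\theta_0$ and $0<t\le1/2$, and suppose that
$\delta\,\Theta_P(t)\ge A\sigma$. Then
\[
\mu(\theta+\delta)\le\frac{\delta t}4\quad\text{implies}\quad
\mu(\theta)\le\frac{\delta t}{16}.
\]
\end{lemma}

\begin{proof}
Write $\mu=\mu(\theta)$ and suppose that
$\delta t/16<\mu\le\mu(\theta+\delta)\le\delta t/4$. At a point of $E$ where
$\theta\Phi-z\ge0$ we have $\delta\Phi\le\mu(\theta+\delta)$. Therefore
\begin{equation}
\label{near}
|z|\le\Phi\le t/4\quad\text{on }E\cap\{\theta\Phi-z\ge0\}.
\end{equation}
In particular, the orthogonal projection of such a point to $P$ lies within
distance $t/2$ of $\cC$.

Choose $X_0\in E$ with $\theta\Phi-z\ge0.99\mu$ at $X_0$. Take a chart
$x=(\xi,\zeta)\in\bfR^n\times\bfR$ centered at the projection of $X_0$ to $P$,
in which $z=\zeta/\sqrt{1-|x|^2}$. The projection to $P$ is then
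$(\xi,\zeta)\mapsto(\xi,0)$. The convex function $g=\theta\varphi-\zeta$
satisfies
\[
g\le\mu\sqrt{1-|x|^2}\ \text{ on }E,\qquad g(X_0)\ge0.98\mu,
\]
where we used that $|x|\le1/8$ at $X_0$. Hence $U=E\cap\{g\ge0.9\mu\}$ is a
compact subset of $B_{1/2}$. By \eqref{near}, its projection lies in the
convex body
\[
S=\{\xi:|\xi|\le1/2,\ d((\xi,0),\cC)\le t\}.
\]
Moreover, $S$ contains the ball of radius $t/6$ about the origin.

Let the John ellipsoid of $S$ have center $\xi^0$ and semi-axes
$a_1\ge\dots\ge a_n$, which we may take along the coordinate axes. It is one
of the ellipsoids in \eqref{Theta}, and its dilate by $n$ contains $S$. Thus
$na_n\ge t/6$, and
\[
q(\xi)=\frac1{n^2}\sum\frac{(\xi_i-\xi_i^0)^2}{a_i^2}
\]
satisfies $0\le q\le1$ and $|Dq|\le12/t$ on $S$.

Let $x_1$ maximize $g+\mu q/20$ over $U$. Then $g(x_1)\ge0.93\mu$, so $x_1$ is
a local maximum point of this function on $E$. Let $\ell\le g$ be affine with
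$\ell(x_1)=g(x_1)$. The quadratic function $\psi=\ell+\mu q/20$ also has a
local maximum on $E$ at $x_1$, and at this point
\[
|D(\psi+\zeta)|\le12\theta+\frac{12\mu}{20t}\le\frac12 .
\]
It follows that $x_1\in\Sigma$. It also follows that the level set of $\psi$
through $x_1$ is a graph $\zeta=w(\xi)$, with $|Dw|\le1$ at $x_1$ and
\[
D^2w\ge c\,\mu\operatorname{diag}(a_1^{-2},\dots,a_n^{-2}).
\]
Near $x_1$ the set $E$ lies above this graph. Comparing curvatures at $x_1$
and using \eqref{compare}, we find
\[
\sigma\ge c\,\mu f(a_1^{-2},\dots,a_n^{-2})
\ge c\,\frac\mu t\,\Theta_P(t)>\frac c{16}\,\delta\,\Theta_P(t)
\]
with $c=c(n)$. This is a contradiction for $A=16/c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thA}b]
Let $I$ be the integral in \eqref{testb}, and suppose that a solution exists.
A ball of radius $t/3$ about a point of $P\cap\cC$ shows that
$\Theta_P(t)\le9/t$. Hence $I\ge1/9$ and $\sigma\le9c_0$. By \eqref{Theta} and
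homogeneity, $\Theta_P(t)/t$ is nonincreasing. With $t_k=2^{-k}$ we therefore
have $\Theta_P\le2\Theta_P(t_k)$ on $[t_k,2t_k]$, and so
\[
\sum_{k\ge1}\frac1{\Theta_P(t_k)}\le3I .
\]
Put $\delta_0=\theta_0/4$, and for $k\ge1$ put
\[
\delta_k=\frac{\delta_{k-1}}2+\frac{A\sigma}{\Theta_P(t_k)},\qquad
\theta_k=\theta_{k-1}-\delta_k .
\]
If $c_0$ is small, then
$\sum_{k\ge1}\delta_k\le\delta_0+6A\sigma I<\theta_0$, so all $\theta_k$ are
positive. We claim that
\begin{equation}
\label{induct}
\mu(\theta_{k-1})\le\delta_kt_k/4\quad\text{for all }k\ge1 .
\end{equation}
For $k=1$ the left side is at most $2\sinh r$ and the right side is at least
$\theta_0/64$, so the claim holds if $c_0$ is small. If it holds for $k$, then
Lemma~\ref{lemstep} gives
\[
\mu(\theta_k)\le\delta_kt_k/16\le\delta_{k+1}t_{k+1}/4 .
\]
This proves \eqref{induct}. Letting $k\to\infty$ we get $\mu(0)=0$, that is,
$z\ge0$ on $E$. But then $\Sigma$ contains $P\cap\cC$, and hence a geodesic of
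$\bfH^{n+1}$. This is impossible, since its curvatures are positive.
\end{proof}

\section{Ridges and solvability}
\label{sec6}

In this section we derive the exact criteria stated in the introduction.

\begin{proof}[Proof of Corollary~\ref{corA}]
Suppose first that $r_P(t)\le Ct^{\frac12+\e}$. Every ellipsoid in
\eqref{Theta} has $a_n\le r_P(t)$ and $a_1\le1$. For $0<\tau<1$ the function
$f=H_1^{1-\tau}H_n^{\tau/n}$ satisfies \eqref{f1}--\eqref{f3} and is of power
type. For this $f$,
\[
\Theta_P(t)\ge c\,t^{\tau-2\e(1-\tau)} .
\]
The exponent is negative for small $\tau$. By Theorem~\ref{thA}b there is then
no solution for small $\sigma$.

Conversely, let $f$ be of power type and let $P$ be a supporting hyperplane.
The set of points of $P$ within distance $t$ of $\cC$ is convex and unbounded,
and it contains a ball of radius $r_P(t)/2$. In a chart centered at the center
of this ball, it therefore contains an ellipsoid in $B_{1/2}$ with semi-axes
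$c,\,cr_P(t),\dots,cr_P(t)$. Let $\alpha$ be the least exponent of $\lambda_1$
in the monomials describing $f$. It is positive because $f=0$ on
$\partial K_n^+$, and
\[
\Theta_P(t)\le C\,t\,r_P(t)^{-2(1-\alpha)} .
\]
By hypothesis $r_P(t)\ge t^{(1+\alpha)/2}$ along a sequence $t\to0$. Along
this sequence $\Theta_P(t)\le Ct^{\alpha^2}\to0$, so Theorem~\ref{thA}a
applies for every $\sigma$.
\end{proof}

\begin{lemma}
\label{lemridge}
If $L\subset P$ is a ridge of dimension $k$, as in \eqref{ridge}, then
\[
\Theta_P(t)\ge c\,f\Big(\underbrace{t,\dots,t}_k,\frac1t,\dots,\frac1t\Big).
\]
\end{lemma}

\begin{proof}
By \eqref{ridge}, a point of $P$ within distance $t\le1$ of $\cC$ is within
distance $Ct$ of $L$. So each ellipsoid in \eqref{Theta} lies within Euclidean
distance $Ct$ of a $k$-dimensional affine subspace. Hence $a_i\le Ct$ for
$i>k$.
\end{proof}

\begin{lemma}
\label{lemblow}
Assume one of the following:
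\begin{enumerate}
\item[(i)] $f$ is the quotient \eqref{quot} with $m=3$;
\item[(ii)] $f$ is the quotient \eqref{quot} with $m=4$, and $\Lambda$ is
thick;
\item[(iii)] $n=2$ and $\Lambda$ is thick.
\end{enumerate}
If a set $E\supset\cC$ having $f\ge\sigma$ has a contact hyperplane $P$, then
$\cC$ has a one-dimensional ridge.
\end{lemma}

\begin{proof}
Since $P\cap\cC$ contains a geodesic, we may arrange in the half-space model
that $0,\infty\in\Lambda$, $P=\{x_n=0\}$ and $E\subset\{x_n\ge0\}$. Suppose
that \eqref{spindle} fails for every $\e>0$. Then there are points
$x^j\in\Lambda\setminus\{0,\infty\}$ with $x^j_n/|x^j|\to0$. Let $g_j$ be the
dilation by $1/|x^j|$, which is an isometry preserving $P$. Along a
subsequence, $g_j\cC\to\cC'$ and $g_jE\to E'$. The set $\cC'$ contains an
ideal triangle $T\subset P$, with vertices $0$, $\infty$ and
$\lim x^j/|x^j|$. Since $E'$ lies on one side of $P$, we have
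$T\subset\partial E'$.

In cases (ii) and (iii), thickness implies that $E'$ has interior points. It
has $f\ge\sigma$ by Lemma~\ref{lemclosed}. This contradicts
Proposition~\ref{propface} with $k=2$.

In case (i), fix a chart centered at a point inside $T$. For each small $t$
there is an ellipsoid in $P\cap B_{1/2}$, with semi-axes $c,c,ct,\dots,ct$,
which lies within distance $t/2$ of $T$. For large $j$ it lies within distance
$t$ of $g_j\cC$. Since all charts are allowed in \eqref{Theta},
\[
\Theta_P(t)\le Cf(t,t,1/t,\dots,1/t)\le Ct^{1/3}.
\]
This contradicts Proposition~\ref{propcontact}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thB}]
Let $E$ be given by Proposition~\ref{propweak}. A contact hyperplane $P$ has
$1\le\dim(P\cap\cC)<m/2$ by Proposition~\ref{propface}. This proves part a. If
there is a ridge of dimension $k<m/2$, then
$\Theta_P(t)\ge c\,t^{(2k-m)/m}$ by Lemma~\ref{lemridge}. The integral in
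\eqref{testb} is then finite, which proves part b. Part c follows from part b
and Lemma~\ref{lemblow}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thC}]
If there is no solution for some $\sigma$, the set $E$ of
Proposition~\ref{propweak} has a contact hyperplane. Then $\cC$ has a
one-dimensional ridge by Lemma~\ref{lemblow}, and \eqref{osgood} holds by
Proposition~\ref{propface}. The converse follows from Lemma~\ref{lemridge} and
Theorem~\ref{thA}b.
\end{proof}

\section{Convex cocompact manifolds}
\label{sec7}

In this section $f=H_n^{1/n}$, and $G$ is the stabilizer of a component
$\Omega$ of the domain of discontinuity of a torsion-free convex cocompact
group. Since $\partial\cC/G$ is compact, $\Lambda$ is thick. The set in
Proposition~\ref{propweak} need not be $G$-invariant, so we first replace it
by a canonical one.

\begin{lemma}
\label{lemperron}
The set $E$ in Proposition~\ref{propweak} can be chosen invariant under all
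isometries preserving $\Omega$.
\end{lemma}

\begin{proof}
We use Perron's method. Let $E$ be the intersection of all closed convex sets
which contain $\cC$ and have $f\ge\sigma$. It is invariant, and it has
$f\ge\sigma$ by Lemma~\ref{lemclosed}. The $r$-neighborhoods of the
half-spaces containing $\cC$ are among these sets, so $E\subset\cC_r$.

Suppose that a smooth hypersurface with positive curvatures and $f>\sigma$
touches $E$ locally from outside at a point $p\notin\cC$. We may assume that
it touches only at $p$. Moving it slightly inward cuts off a small piece of
$E$ disjoint from $\cC$. The component of the remainder containing $\cC$ is
closed and locally convex, hence convex, and it has $f\ge\sigma$. This
contradicts the definition of $E$. Thus $\partial E\setminus\cC$ is locally,
in a chart, the graph of a convex Lipschitz viscosity solution of
$\det D^2w=\psi(\xi,w,Dw)$, with $\psi$ smooth and positive.

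By Caffarelli's theorem \cite{C1}, the set where such a function meets a
supporting plane is a single point or has no extreme point inside the domain.
Now the closure of a face of $E$ through a point outside $\cC$ has an extreme
point outside $\ol\cC$. That point is not ideal, because
$\partial_\infty E=\Lambda$. Hence the face is a single point, and $w$ is
strictly convex. Strictly convex solutions with right side between positive
constants are $C^{1,\alpha}$ \cite{C3}, and they are $C^{2,\alpha}$ when the
right side is H\"older continuous \cite{C2}. By Schauder theory $w$ is smooth.
\end{proof}

\begin{lemma}
\label{lemperiodic}
Every one-dimensional ridge $\gamma$ of $\cC$ covers a closed geodesic.
\end{lemma}

\begin{proof}
Let $\omega$ be the unit normal of the hyperplane in \eqref{ridge}, with
$\langle\omega,X\rangle\ge0$ on $\cC$. Suppose that the stabilizer of $\gamma$
in $G$ is not cocompact on $\gamma$. Then infinitely many distinct translates
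$\gamma_j=g_j\gamma$ pass through points $p_j$ of a fixed compact set. We may
assume that $\omega_j=g_j\omega$ converges. Let $X\in\gamma_j$ with
$d(X,p_j)\le1$, and let $Y$ be the nearest point of $\gamma_i$. Since
$\langle\omega_j,X\rangle=\langle\omega_i,Y\rangle=0$, we get from
\eqref{ridge}
\begin{align*}
\e\,d(X,Y)&\le\langle\omega_i,X\rangle+\langle\omega_j,Y\rangle\\
&=\langle\omega_i-\omega_j,X-Y\rangle\le C|\omega_i-\omega_j|\,d(X,Y).
\end{align*}
For large $i$ and $j$ this forces $X=Y$ for all such $X$. Hence
$\gamma_i=\gamma_j$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thD}]
a. If a closed geodesic lifts to a ridge, there is no solution for small
$\sigma$ by Theorem~\ref{thB}b. Otherwise $\cC$ has no one-dimensional ridge,
by Lemma~\ref{lemperiodic}. By Lemma~\ref{lemblow}, the set of
Lemma~\ref{lemperron} then has no contact hyperplane, so its boundary is an
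invariant solution.

b. We deform a reflection group. For deformations of this kind see Apanasov
\cite{Apa} and Kapovich \cite{Kap}. Let $\omega\in\bfR^{4,1}$ be a unit
spacelike vector, let $z=\langle\omega,X\rangle$, and identify $\bfH^3$ with
$\{z=0\}\subset\bfH^4$. Label the faces of the right-angled dodecahedron by
$F_1,\dots,F_{12}$, so that $F_1\cap F_2$ is an edge with endpoints on $F_3$
and $F_4$. By Andreev's theorem (see \cite{RHD}) there is a continuous family
of compact dodecahedra $D_s\subset\bfH^3$, for small $s\ge0$, whose dihedral
angle is $\arccos(s^2)$ along this edge and $\pi/2$ along all the others. Let
$u_i\perp\omega$ be their outer unit normals, so that
$\langle u_1,u_2\rangle=-s^2$. Put
\[
e_i=\frac{u_i+s\omega}{\sqrt{1+s^2}}\quad(i=1,2),\qquad e_i=u_i\quad(i\ge3).
\]
Then $\langle e_i,e_j\rangle=0$ for all pairs of adjacent faces. For the other
pairs $\langle e_i,e_j\rangle<-1$ when $s=0$, and hence for small $s$. By
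Poincar\'e's polyhedron theorem, the reflections $R_i$ in the hyperplanes
$e_i^\perp$ generate a discrete copy of the right-angled dodecahedral group,
with fundamental polyhedron
\[
\Pi=\{X:\langle e_i,X\rangle\le0\text{ for all }i\}.
\]
Fix a torsion-free subgroup of finite index. For $s=0$ it uniformizes a closed
hyperbolic $3$-manifold $N$. Small deformations of a torsion-free convex
cocompact group are convex cocompact and quasiconformally conjugate to it
\cite{Ize}. So for small $s$ we obtain quasi-Fuchsian structures on
$N\times\bfR$ converging to the Fuchsian one.

Let $s>0$, and let $X_0$ be an interior point of $D_s$. It is also interior to
$\Pi$. If a point $X$ of its orbit has $\langle e_i,X\rangle>0$, then $R_iX$
is closer to $X_0$ than $X$ is, and
\[
z(R_iX)=z(X)-2\langle e_i,X\rangle\langle e_i,\omega\rangle\le z(X).
\]
After finitely many such steps we reach $\Pi$, and therefore $X_0$. Thus
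$z\ge0$ on the orbit. By invariance, the limit set avoids the three open balls
at infinity on which
\[
\langle\omega,\cdot\rangle<0,\qquad\langle R_1\omega,\cdot\rangle<0,\qquad
\langle R_2\omega,\cdot\rangle<0 .
\]

The vectors $\omega,R_1\omega,R_2\omega$ form a basis of the span of
$\omega,u_1,u_2$. This span is the normal space of the geodesic $\gamma$
containing the edge $F_1\cap F_2$. Since $u_3$ and $u_4$ are orthogonal to it,
$R_3R_4$ is a translation along $\gamma$, and the endpoints of $\gamma$ belong
to the limit set. Send these endpoints to $0$ and $\infty$. The three balls
become open half-spaces of $\bfR^3$ bounded by planes through the origin with
linearly independent normals. Their union is connected, so it lies in one
component $\Omega$ of the domain of discontinuity. Its complement is a closed
convex cone containing no line, so $\Lambda=\bfS^3\setminus\Omega$ satisfies
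\eqref{spindle} after a rotation. By Theorem~\ref{thB}b, the corresponding end
contains no closed solution for small $\sigma$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{And} B. Andrews, {\em Contraction of convex hypersurfaces in
Euclidean space}, Calc. Var. Partial Differential Equations {\bf 2} (1994),
151--171.

\bibitem{Apa} B. Apanasov, {\em Bending and stamping deformations of
hyperbolic manifolds}, Ann. Global Anal. Geom. {\bf 8} (1990), 3--12.

\bibitem{BF} F. Bonsante and F. Fillastre, {\em The equivariant Minkowski
problem in Minkowski space}, Ann. Inst. Fourier {\bf 67} (2017), 1035--1113.

\bibitem{C1} L. Caffarelli, {\em A localization property of viscosity
solutions to the Monge--Amp\`ere equation and their strict convexity}, Ann. of
Math. {\bf 131} (1990), 129--134.

\bibitem{C2} L. Caffarelli, {\em Interior $W^{2,p}$ estimates for solutions of
the Monge--Amp\`ere equation}, Ann. of Math. {\bf 131} (1990), 135--150.

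\bibitem{C3} L. Caffarelli, {\em Some regularity properties of solutions of
Monge--Amp\`ere equation}, Comm. Pure Appl. Math. {\bf 44} (1991), 965--969.

\bibitem{C4} L. Caffarelli, {\em A note on the degeneracy of convex solutions
to Monge--Amp\`ere equation}, Comm. Partial Differential Equations {\bf 18}
(1993), 1213--1217.

\bibitem{Ger} C. Gerhardt, {\em Closed Weingarten hypersurfaces in Riemannian
manifolds}, J. Differential Geom. {\bf 43} (1996), 612--641.

\bibitem{GS} B. Guan and J. Spruck, {\em Hypersurfaces of constant curvature
in hyperbolic space}, arXiv:1010.4008.

\bibitem{GSS} B. Guan, J. Spruck and M. Szapiel, {\em Hypersurfaces of
constant curvature in hyperbolic space I}, J. Geom. Anal. {\bf 19} (2009),
772--795.

\bibitem{GSX} B. Guan, J. Spruck and L. Xiao, {\em Interior curvature
estimates and the asymptotic Plateau problem in hyperbolic space},
J. Differential Geom. {\bf 96} (2014), 201--222.

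\bibitem{Ize} H. Izeki, {\em Quasiconformal stability of Kleinian groups and
an embedding of a space of flat conformal structures}, Conform. Geom. Dyn.
{\bf 4} (2000), 108--119.

\bibitem{Kap} M. Kapovich, {\em Deformations of representations of discrete
subgroups of $SO(3,1)$}, Math. Ann. {\bf 299} (1994), 341--354.

\bibitem{Lab} F. Labourie, {\em Probl\`eme de Minkowski et surfaces \`a
courbure constante dans les vari\'et\'es hyperboliques}, Bull. Soc. Math.
France {\bf 119} (1991), 307--325.

\bibitem{Moo} C. Mooney, {\em Partial regularity for singular solutions to the
Monge--Amp\`ere equation}, Comm. Pure Appl. Math. {\bf 68} (2015), 1066--1084.

\bibitem{Pog} A. V. Pogorelov, {\em The Minkowski multidimensional problem},
Wiley, New York, 1978.

\bibitem{RHD} R. Roeder, J. Hubbard and W. Dunbar, {\em Andreev's theorem on
hyperbolic polyhedra}, Ann. Inst. Fourier {\bf 57} (2007), 825--882.

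\bibitem{RS} H. Rosenberg and J. Spruck, {\em On the existence of convex
hypersurfaces of constant Gauss curvature in hyperbolic space},
J. Differential Geom. {\bf 40} (1994), 379--409.

\bibitem{SUW} W. Sheng, J. Urbas and X.-J. Wang, {\em Interior curvature
bounds for a class of curvature equations}, Duke Math. J. {\bf 123} (2004),
235--264.

\bibitem{Smith} G. Smith, {\em On the propagation of singularities of constant
curvature, convex hypersurfaces}, arXiv:2410.09950.

\bibitem{SS} Z. Sui and W. Sun, {\em Smooth solutions to asymptotic Plateau
type problem in hyperbolic space}, arXiv:2104.09751.

\bibitem{Vaz} J. L. V\'azquez, {\em A strong maximum principle for some
quasilinear elliptic equations}, Appl. Math. Optim. {\bf 12} (1984), 191--202.

\end{thebibliography}

\end{document}
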